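\documentclass[a4paper, 12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Short proofs of security and explicitness\\ for mosaics of combinatorial designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Wiese and Boche that mosaics of balanced incomplete block designs and of group divisible designs provide semantic security, both for the wiretap channel and in privacy amplification. All four of their bounds follow from one count of the blocks through a given point. The total variation bound for the wiretap channel improves by a factor of two, which makes its constant optimal, and the worst case over the adversary's observation in privacy amplification is replaced by an average. We also give a short proof that the block rate optimal mosaics built from Denniston's designs are efficiently computable. It uses only linear algebra over $\mbb F_2$ and applies to every Denniston design.
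\end{abstract}

\section{Introduction}

\subsection{Two security problems}

Let $f:\mc X\times\mc S\to\mc A$ be a function between finite sets. Two parties, Alice and Bob, share a uniformly random \textit{seed} $s\in\mc S$, which is also known to their adversary Eve.

In the \textit{wiretap} problem, Alice encodes a message $\alpha\in\mc A$ as a uniformly random solution $x$ of $f(x,s)=\alpha$. Bob receives $x$ and evaluates $f$, while Eve sees $x$ through a noisy channel. In \textit{privacy amplification}, Alice and Bob already share a random $x$, about which Eve has partial information, and they use $f(x,s)$ as a key. In both problems the goal is \textit{semantic security}: Eve should learn almost nothing about the message or key, whatever her prior knowledge of it may be.

\subsection{Security from mosaics of designs}

Wiese and Boche \cite{WB} solve both problems with functions for which every preimage $f^{-1}(\alpha)$ is the incidence relation of a design. Their main result consists of four bounds on Eve's information, one for each combination of a problem with a security metric \cite[Theorems 3.2, 3.3, 3.6 and 3.7]{WB}. They treat the problems separately. Each is reduced to a R\'enyi divergence, in the wiretap case with the help of lemmas from \cite{BRI} and \cite{Cs}, and each divergence is then evaluated as a quadratic form in the incidence matrix.

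Our proof draws the seed last. Given the message or key $\alpha$ and the point $x$, the seed is in both problems uniform among the solutions $s$ of $f(x,s)=\alpha$. The two problems thus become one. Moreover, Eve's likelihood ratio is proportional to the posterior probability of a uniformly random block through $x$, and the mean of this probability can be read off from the definition of a design. The inequalities of Jensen and Cauchy--Schwarz turn this mean into all four bounds. The number we compute is the same as in \cite{WB}. The gain is that it is computed once, by a linear count, and that the separate reductions and the quoted lemmas disappear.

The longest proof in \cite{WB} concerns efficiency. It shows that $f$ can be evaluated and inverted in polylogarithmic time for certain mosaics made from Denniston's designs \cite[Proposition 5.1]{WB}. There, a block is enumerated by determining the slopes of its points from a family of quadratic equations, with three cases to distinguish. We use instead that a quadratic form in characteristic two is $\mbb F_2$-affine on every line. Each block is therefore the solution set of one linear system, and no distinction between slopes is needed.

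\subsection{Related literature}

Bounding a key's distance from uniform by a collision probability is the method of the leftover hash lemma \cite{ILL,BBCM}. The reduction of wiretap coding with uniform messages to privacy amplification appears in Hayashi \cite{Hay}; see also the survey \cite{TV}. Conditioning on the true input before averaging over the hash function is also an established technique, used in \cite{Hay} for universal hashing. Our argument applies these ideas to one value of $f$ at a time. That the seed may be drawn after the point is noted in \cite[Section 2.4]{WB} as a way of saving computation.

Comparable semantic security bounds for other classes of functions are due to Hayashi and Matsumoto \cite{HM} and to Wiese and Boche \cite{BRI}. The incidence matrix proof of \cite{WB} was carried over to classical-quantum channels in \cite{BCW}. In \cite{ACFU}, the application to privacy amplification is extended to collision-flat hash functions, whose pair counts are only bounded from above.

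Mosaics, and their construction from resolvable designs, are due to Gnilke, Greferath and Pav\v cevi\'c \cite{GGP}. The block sizes in Lemma \ref{lem:lines} are Denniston's theorem \cite{Den}, and a trace criterion for a line to meet his point set is given in \cite[Lemma 5.4]{WB}. We prove both again. Our normalization of direction vectors corresponds to the polar coordinates for Denniston's arcs used by Abdukhalikov and Ho \cite{AH}.

\subsection{Outline}

Section \ref{sect:mosaics} contains the definitions and the statement on Denniston's designs. The security bounds are stated in Section \ref{sect:sec} and proved in Section \ref{sect:proofs}. Section \ref{sect:Denniston}, which is independent of these two, proves explicitness.

\section{Mosaics of designs}\label{sect:mosaics}

\subsection{Definitions}

Write $v=\lvert\mc X\rvert$, $b=\lvert\mc S\rvert$ and $a=\lvert\mc A\rvert$. Let $\Pi=\{\mc X_1,\ldots,\mc X_m\}$ partition $\mc X$ into \textit{point classes} of size $u$, and let $[x]$ be the class of $x$. A family of $k$-subsets of $\mc X$, called \textit{blocks}, is a $(u,m,k,\lambda_1,\lambda_2)$ \textit{group divisible design (GDD)} if each point lies in the same number $r$ of blocks, and two distinct points lie together in $\lambda_1$ blocks when their classes agree and in $\lambda_2$ blocks when they differ. If $\lambda_1=\lambda_2=\lambda$, the partition plays no role and the family is a $(v,k,\lambda)$ \textit{balanced incomplete block design (BIBD)}. A design is \textit{resolvable} if its blocks can be grouped into partitions of $\mc X$.

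For $f:\mc X\times\mc S\to\mc A$, put
\[
    B_{s,\alpha}=\{x\in\mc X:f(x,s)=\alpha\}.
\]
We call $f$ the \textit{functional form of a mosaic of GDDs} if, for each $\alpha$, the \textit{member} $(B_{s,\alpha})_{s\in\mc S}$ is a GDD, with parameters and point classes independent of $\alpha$. Sorting the points for a fixed seed, or the seeds for a fixed point, by the value of $f$ gives
\begin{equation}\label{eq:a}
    v=ak,\qquad b=ar.
\end{equation}
The design enters the security bounds through the two coefficients
\begin{equation}\label{eq:c}
    c_1=\frac{r-\lambda_1}{kr},\qquad c_2=\frac{(\lambda_1-\lambda_2)u}{kr}.
\end{equation}
Note that $c_1v=a(r-\lambda_1)/r$ and $c_2m=a(\lambda_1-\lambda_2)/r$, and that $c_2=0$ for BIBDs.

\subsection{Complexity and Denniston's designs}

Following \cite{WB}, a mosaic is \textit{explicit} if $\mc X$, $\mc S$ and $\mc A$ can be numbered so that these two tasks take time $\poly(\log v,\log b)$:
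\begin{itemize}
    \item[(M1)] given $x$ and $s$, compute $f(x,s)$;
    \item[(M2)] given $s$, $\alpha$ and $\kappa\in\{1,\ldots,k\}$, compute the $\kappa$-th point in a fixed enumeration of $B_{s,\alpha}$.
\end{itemize}
As in \cite{WB}, finite fields are represented in a polynomial basis.

\begin{thm}\label{thm:explicit}
    Let $1\leq\ell\leq t$, $q=2^t$ and $k=2^\ell$. Let $Q(x)=\eta_1x_1^2+\eta_2x_1x_2+\eta_3x_2^2$ be irreducible over $\mbb F_q$, and let $H$ be any additive subgroup of $\mbb F_q$ of order $k$, given by a basis. The nonempty intersections of
    \[
        \mc X=\{x\in\mbb F_q^2:Q(x)\in H\}
    \]
    with the lines of $\mbb F_q^2$ form a resolvable $(v,k,1)$ BIBD. There is an explicit mosaic all of whose members are copies of this design, with
    \[
        a=q+1-q/k,\qquad v=ak,\qquad b=a(q+1).
    \]
\end{thm}

In \cite{WB}, explicitness is proved for one particular $H$ for each $t$ and $\ell$. A mosaic of BIBDs has $b=a\lambda(v-1)/(k-1)$ seeds, so these mosaics, having $\lambda=1$, are \textit{block rate optimal}. Since $q/2<a\leq q$, their \textit{color rates} $\log a/\log v$ are dense in $[1/2,1]$. Of the three other families in \cite{WB}, one arises from this one by repeating points, and two are given directly by formulas over a finite field.

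\section{Semantic security}\label{sect:sec}

Throughout Sections \ref{sect:sec} and \ref{sect:proofs}, $f$ is the functional form of a mosaic of $(u,m,k,\lambda_1,\lambda_2)$ GDDs with point class partition $\Pi$. Eve's observation $Z$ takes values in a finite set $\mc Z$, from which values of probability zero are removed.

\subsection{Distances and divergences}

Both $\log$ and $\exp$ are to base 2. The uniform distribution on a set $\mc U$ is $P_{\mc U}$, and a product of distributions is written by juxtaposition. We use the total variation distance $\lVert P-P'\rVert=\sum_y\lvert P(y)-P'(y)\rvert$, the Kullback--Leibler divergence $D(P\Vert P')=\sum_yP(y)\log(P(y)/P'(y))$, and the mutual information $I(A\wedge Y)=D(P_{AY}\Vert P_AP_Y)$. For a channel $V$ with transition probabilities $V(z\vert y)$, the R\'enyi quantities of order two are defined by
\[
    2^{-H_2(Y)}=\sum_yP_Y(y)^2,\qquad
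    \exp D_2(V\Vert P'\vert P)=\sum_{y,z}P(y)\frac{V(z\vert y)^2}{P'(z)}.
\]

\subsection{Wiretap channel}

Let Eve's channel $W:\mc X\to\mc Z$ have transition probabilities $w(z\vert x)$. A message $A$ with distribution $P_A$, the seed $S$, the input $X$ and the output $Z$ are jointly distributed as
\begin{equation}\label{eq:WT}
    P_{AXZS}(\alpha,x,z,s)=\frac{1}{bk}P_A(\alpha)\,w(z\vert x)\,\mathbf 1\{f(x,s)=\alpha\}.
\end{equation}
Let $P_{\mc X}W$ be the output distribution of $W$ for a uniform input. Let $R_\Pi W:\Pi\to\mc Z$ be the channel which sends a uniformly random point of the given class through $W$. Put
\[
    \Delta_W=c_1\bigl(\exp D_2(W\Vert P_{\mc X}W\vert P_{\mc X})-1\bigr)
    +c_2\bigl(\exp D_2(R_\Pi W\Vert P_{\mc X}W\vert P_\Pi)-1\bigr).
\]

\begin{thm}\label{thm:WT}
    For every message distribution $P_A$,
    \[
        \exp I(A\wedge Z,S)\leq1+\Delta_W,\qquad
        \lVert P_{ZSA}-P_{ZS}P_A\rVert\leq\sqrt{\Delta_W}.
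    \]
\end{thm}

The first inequality is \cite[Theorem 3.2]{WB}. The second is \cite[Theorem 3.3]{WB} with $\sqrt{\Delta_W}$ in place of $2\sqrt{\Delta_W}$. Setting $c_2=0$ gives the BIBD parts of these theorems.

\subsection{Privacy amplification}

Here the distribution $P_{XZ}$ is given, and the key $A=f(X,S)$ satisfies
\begin{equation}\label{eq:PA}
    P_{AXZS}(\alpha,x,z,s)=\frac1bP_{XZ}(x,z)\,\mathbf 1\{f(x,s)=\alpha\}.
\end{equation}
With $X_\Pi=[X]$, put
\begin{equation}\label{eq:Delta}
\begin{aligned}
    \Delta(z)&=c_1\bigl(v\,2^{-H_2(X\vert Z=z)}-1\bigr)+c_2\bigl(m\,2^{-H_2(X_\Pi\vert Z=z)}-1\bigr),\\
    \Delta&=\sum_zP_Z(z)\Delta(z).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:PA}
    The key $A$ is uniformly distributed, and for every $\alpha\in\mc A$,
    \[
        \exp D(P_{ZS\vert A=\alpha}\Vert P_ZP_{\mc S})\leq1+\Delta,\qquad
        \lVert P_{ZS\vert A=\alpha}-P_ZP_{\mc S}\rVert\leq\sqrt\Delta.
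    \]
\end{thm}

Replacing $\Delta$ by its upper bound $\max_z\Delta(z)$ gives \cite[Theorems 3.7 and 3.6]{WB}. For BIBDs, $c_2=0$ and $c_1\geq0$, so this maximum is attained where $H_2(X\vert Z=z)$ is smallest.

\section{Proof of the security bounds}\label{sect:proofs}

Given any distributions $P_A$ and $P_{XZ}$, draw $A$ and $(X,Z)$ independently, and then draw $S$ uniformly from the $r$ seeds with $f(X,S)=A$. This produces
\begin{equation}\label{eq:common}
    P_{AXZS}(\alpha,x,z,s)=\frac1rP_A(\alpha)P_{XZ}(x,z)\,\mathbf 1\{f(x,s)=\alpha\}.
\end{equation}

\begin{prop}\label{prop:main}
    Assume \eqref{eq:common}, define $\Delta$ by \eqref{eq:Delta}, and let $P_0=P_ZP_{\mc S}$. Then, for every $\alpha$,
    \begin{align}
        D(P_{ZS\vert A=\alpha}\Vert P_0)&\leq\log(1+\Delta),&
        \lVert P_{ZS\vert A=\alpha}-P_0\rVert&\leq\sqrt\Delta,\label{eq:single}\\
        I(A\wedge Z,S)&\leq\log(1+\Delta),&
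        \lVert P_{ZSA}-P_{ZS}P_A\rVert&\leq\sqrt\Delta.\label{eq:mixed}
    \end{align}
\end{prop}

\begin{proof}
    Let $p_z=P_{X\vert Z=z}$. Write $\mbb E_\alpha$ for the expectation given $A=\alpha$ and $\mbb E_0$ for the expectation under $P_0$. Summing \eqref{eq:common} over $x$ and using $b=ar$ shows that $P_{ZS\vert A=\alpha}$ has the density
    \[
        L_\alpha(z,s)=a\,p_z(B_{s,\alpha})
    \]
    with respect to $P_0$.

    Given $A=\alpha$, $X=x$ and $Z=z$, the block $B_{S,\alpha}$ is uniform among the $r$ blocks through $x$. Any other point of $[x]$ lies in $\lambda_1$ of these blocks, and any point outside $[x]$ lies in $\lambda_2$ of them. Hence every distribution $p$ on $\mc X$ satisfies
    \begin{equation}\label{eq:count}
    \begin{aligned}
        \mbb E_\alpha\bigl[a\,p(B_{S,\alpha})\bigm\vert X=x,Z=z\bigr]
        &=\frac ar\bigl((r-\lambda_1)p(x)+(\lambda_1-\lambda_2)p([x])+\lambda_2\bigr)\\
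        &=c_1v\,p(x)+c_2m\,p([x])+a\lambda_2/r.
    \end{aligned}
    \end{equation}
    For uniform $p$, the left-hand side is 1, so $a\lambda_2/r=1-c_1-c_2$. Now take $p=p_z$ and average over $(x,z)$. Given $Z=z$, the means of $p_z(X)$ and $p_z([X])$ are $2^{-H_2(X\vert Z=z)}$ and $2^{-H_2(X_\Pi\vert Z=z)}$. Therefore
    \[
        \mbb E_\alpha L_\alpha=1+\Delta,\qquad\text{and so}\qquad
        \mbb E_0(L_\alpha-1)^2=\mbb E_\alpha L_\alpha-1=\Delta.
    \]
    The left-hand sides in \eqref{eq:single} are $\mbb E_\alpha\log L_\alpha$ and $\mbb E_0\lvert L_\alpha-1\rvert$, so \eqref{eq:single} follows from Jensen and Cauchy--Schwarz.

    For \eqref{eq:mixed}, let $\bar L=\sum_\alpha P_A(\alpha)L_\alpha$, the density of $P_{ZS}$. Splitting $\log(L_\alpha/\bar L)$ into two terms gives
    \[
        I(A\wedge Z,S)=\sum_\alpha P_A(\alpha)D(P_{ZS\vert A=\alpha}\Vert P_0)-D(P_{ZS}\Vert P_0)\leq\log(1+\Delta).
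    \]
    Finally, by Cauchy--Schwarz and because the mean minimizes the mean square deviation,
    \[
        \lVert P_{ZSA}-P_{ZS}P_A\rVert^2
        \leq\mbb E_0\sum_\alpha P_A(\alpha)(L_\alpha-\bar L)^2
        \leq\mbb E_0\sum_\alpha P_A(\alpha)(L_\alpha-1)^2=\Delta.\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:WT} and \ref{thm:PA}]
    Since $b=ar$, the distribution \eqref{eq:PA} is \eqref{eq:common} with uniform $P_A$. Thus Theorem \ref{thm:PA} is \eqref{eq:single}.

    Since $bk=vr$, the distribution \eqref{eq:WT} is \eqref{eq:common} with $P_{XZ}(x,z)=w(z\vert x)/v$. Then $P_Z=P_{\mc X}W$, and
    \[
        p_z(x)=\frac{w(z\vert x)}{vP_Z(z)},\qquad
        p_z(\mc X_i)=\frac{(R_\Pi W)(z\vert\mc X_i)}{mP_Z(z)}.
    \]
    Inserting these in \eqref{eq:Delta} gives $\Delta=\Delta_W$. Thus Theorem \ref{thm:WT} is \eqref{eq:mixed}.
\end{proof}

\begin{rem}
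    The constants in Theorem \ref{thm:WT} are optimal. If $W$ is the identity channel and $A$ is uniform, then $L_\alpha=a$ almost surely given $A=\alpha$. Hence $1+\Delta_W=a=\exp I(A\wedge Z,S)$. The total variation distance is $2(1-1/a)$, which equals $\sqrt{\Delta_W}$ for $a=2$. The six pairs of a four-element set, together with their complements, form a mosaic with $a=2$.
\end{rem}

\section{Explicitness of Denniston's designs}\label{sect:Denniston}

We prove Theorem \ref{thm:explicit}. We use the following standard facts about $\mbb F_q$ \cite[Chapter 2]{LN}. Squaring is an additive bijection. The trace $\Tr(y)=y+y^2+\cdots+y^{q/2}$ takes values in $\mbb F_2$ and satisfies $\Tr(y^2)=\Tr(y)$. The $\mbb F_2$-bilinear form $(y,y')\mapsto\Tr(yy')$ is nondegenerate.

\subsection{The lines}

As $Q$ is irreducible, it vanishes only at the origin, and $\eta_2\neq0$, since otherwise $Q$ would be a square. Because $Q(yx)=y^2Q(x)$, each of the $q+1$ lines through the origin contains exactly one vector $e$ with $Q(e)=1$. Let $\mc R$ be the set of these vectors, and put $\langle x,e\rangle=\eta_2(x_1e_2+x_2e_1)$. The lines with direction $e\in\mc R$ are
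\[
    \Lambda_{e,d}=\{x\in\mbb F_q^2:\langle x,e\rangle=d\},\qquad d\in\mbb F_q.
\]
If $x^*\in\Lambda_{e,d}$, then this line consists of the points $x^*+ye$ with $y\in\mbb F_q$, and
\begin{equation}\label{eq:affine}
    Q(x^*+ye)=Q(x^*)+dy+y^2.
\end{equation}
The right-hand side is an $\mbb F_2$-affine function of $y$.

\begin{lem}\label{lem:lines}
    The line $\Lambda_{e,d}$ contains exactly $k$ points of $\mc X$ if $d=0$, or if $d\neq0$ and $\Tr(h/d^2)=1$ for some $h\in H$. Otherwise it contains none.
\end{lem}

\begin{proof}
    If $d=0$, then \eqref{eq:affine} is a bijective function of $y$. Let $d\neq0$. The additive map $y\mapsto dy+y^2$ has kernel $\{0,d\}$. Its image lies in the hyperplane $\{h:\Tr(h/d^2)=0\}$, and equals it since both have $q/2$ elements. So $Q$ maps $\Lambda_{e,d}$ two-to-one onto a coset of this hyperplane. The line avoids the origin, so the coset avoids 0 and must be $\{h:\Tr(h/d^2)=1\}$. This set contains either half of the subgroup $H$ or none of it.
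\end{proof}

\subsection{The functional form}

The condition in Lemma \ref{lem:lines} does not involve $e$, so one numbering of the lines serves for all directions. Extend the basis $\vartheta_1,\ldots,\vartheta_\ell$ of $H$ to a basis $\vartheta_1,\ldots,\vartheta_t$ of $\mbb F_q$. For $d\neq0$, let $n(d)$ be the integer with binary digits
\[
    \Tr(\vartheta_1/d^2),\ldots,\Tr(\vartheta_t/d^2),
\]
the most significant first. By nondegeneracy, $n$ is a bijection from $\mbb F_q\setminus\{0\}$ to $\{1,\ldots,q-1\}$. The trace condition of the lemma says that one of the first $\ell$ digits is 1, that is, $n(d)\geq q/k$. Set $\nu(0)=0$ and $\nu(d)=q-n(d)$ for $d\neq0$. Then $\Lambda_{e,d}$ meets $\mc X$ if and only if $\nu(d)\in\{0,\ldots,a-1\}$, where $a=q+1-q/k$.

Thus each direction partitions $\mc X$ into $a$ blocks of size $k$. Two points lie on exactly one line, so these blocks form a resolvable $(ak,k,1)$ BIBD. Take $\mc A=\{0,\ldots,a-1\}$ and $\mc S=\mc R\times\mc A$, and define
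\begin{equation}\label{eq:f}
    f(x;e,\beta)=\bigl(\nu(\langle x,e\rangle)+\beta\bigr)\bmod a.
\end{equation}
Then
\begin{equation}\label{eq:block}
    B_{(e,\beta),\alpha}=\mc X\cap\Lambda_{e,d},\qquad\text{where }d=\nu^{-1}\bigl((\alpha-\beta)\bmod a\bigr).
\end{equation}
For fixed $\alpha$, every block of the BIBD occurs here for exactly one seed. So $f$ is the functional form of a mosaic with the stated members and parameters.

\subsection{Properties (M1) and (M2)}

Field operations, traces, square roots $\sqrt h=h^{q/2}$ and Gaussian elimination over $\mbb F_2$ in dimension $t$ all take time $\poly(t)$, and $t\leq\log v$. In particular, $\nu$ and $\nu^{-1}$ can be computed in this time; for $\nu^{-1}$, solve a linear system for $d^{-2}$.

Number the vectors of $\mc R$ by their slopes. The vector with a given slope is $x/\sqrt{Q(x)}$ for any nonzero $x$ of that slope. Every nonzero $x\in\mc X$ can be written uniquely as $\sqrt h\,e$ with $e\in\mc R$ and $h=Q(x)\in H\setminus\{0\}$. Number it by $e$ and the coordinates of $h$, and give the origin the one remaining number. These numberings of $\mc S$ and $\mc X$ can be computed in both directions in time $\poly(t)$.

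Property (M1) is now immediate from \eqref{eq:f}. For (M2), compute $d$ from \eqref{eq:block} and find a point $x^*$ with $\langle x^*,e\rangle=d$. By \eqref{eq:affine}, the block consists of the points $x^*+ye$ with
\[
    Q(x^*)+dy+y^2\in H.
\]
This says that the last $t-\ell$ coordinates of the left-hand side in the basis $\vartheta_1,\ldots,\vartheta_t$ vanish. It is a linear system over $\mbb F_2$ for the coordinates of $y$, with $2^\ell$ solutions by Lemma \ref{lem:lines}. Gaussian elimination yields one solution $y_0$ and a basis $y_1,\ldots,y_\ell$ for the solutions of the homogeneous system. If $\kappa-1$ has the binary digits $\kappa_1,\ldots,\kappa_\ell$, output the number of the point
\[
    x^*+(y_0+\kappa_1y_1+\cdots+\kappa_\ell y_\ell)e.
\]
This enumerates the block bijectively and completes the proof of Theorem \ref{thm:explicit}.\qed

\begin{rem}
    With $\beta=0$, the two algorithms find the block of a given direction through a given point and enumerate a given block. These are the properties (D1) and (D2) of the design itself which are asserted in \cite[Proposition 5.1]{WB}.
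\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} K.~Abdukhalikov and D.~Ho. Extended cyclic codes, maximal arcs and ovoids. arXiv:2012.09399, 2020.

\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau and U.~M. Maurer. Generalized privacy amplification. \textit{IEEE Trans. Inf. Theory} 41, 1995.

\bibitem{BCW} H.~Boche, M.~Cai and M.~Wiese. Mosaics of combinatorial designs for semantic security on quantum wiretap channels. arXiv:2202.05314, 2022.

\bibitem{Cs} I.~Csisz\'ar. Almost independence and secrecy capacity. \textit{Probl. Inf. Transm.} 32, 1996.

\bibitem{Den} R.~H.~F. Denniston. Some maximal arcs in finite projective planes. \textit{J. Combin. Theory} 6, 1969.

\bibitem{GGP} O.~W. Gnilke, M.~Greferath and M.~O. Pav\v cevi\'c. Mosaics of combinatorial designs. \textit{Des. Codes Cryptogr.} 86, 2018.

\bibitem{Hay} M.~Hayashi. Exponential decreasing rate of leaked information in universal random privacy amplification. \textit{IEEE Trans. Inf. Theory} 57, 2011. arXiv:0904.0308.

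\bibitem{HM} M.~Hayashi and R.~Matsumoto. Secure multiplex coding with dependent and non-uniform multiple messages. \textit{IEEE Trans. Inf. Theory} 62, 2016.

\bibitem{ILL} R.~Impagliazzo, L.~A. Levin and M.~Luby. Pseudo-random generation from one-way functions. In \textit{Proc. 21st ACM Symposium on Theory of Computing}, 1989.

\bibitem{LN} R.~Lidl and H.~Niederreiter. \textit{Finite Fields}. Cambridge University Press, second edition, 1997.

\bibitem{TV} H.~Tyagi and A.~Vardy. Universal hashing for information-theoretic security. \textit{Proc. IEEE} 103, 2015. arXiv:1412.4958.

\bibitem{BRI} M.~Wiese and H.~Boche. Semantic security via seeded modular coding schemes and Ramanujan graphs. \textit{IEEE Trans. Inf. Theory} 67, 2021. arXiv:1811.07798.

\bibitem{WB} M.~Wiese and H.~Boche. Mosaics of combinatorial designs for information-theoretic security. \textit{Des. Codes Cryptogr.} 90, 2022. Statement numbers refer to arXiv:2102.00983.

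\bibitem{ACFU} M.~Wiese and H.~Boche. $\varepsilon$-Almost collision-flat universal hash functions and mosaics of designs. \textit{Des. Codes Cryptogr.} 92, 2024. arXiv:2306.04583.

\end{thebibliography}

\end{document}
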